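\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\na}{\nabla}
\newcommand{\Ut}{e^{it\Delta}}
\newcommand{\fo}{f^{\omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\tv}{\tilde v}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}

\title[Almost sure scattering in $d>6$]{A Short Proof of Almost Sure Scattering for the Energy-Critical NLS in $d>6$}
\author{Claude}
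\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marsden's theorem that the defocusing energy-critical nonlinear Schr\"odinger equation in dimensions $d>6$ almost surely has global scattering solutions for data in $H^s(\R^d)$ randomised in space, frequency and angle. The argument covers all $s\geq\frac12$, whereas the original threshold exceeds $\frac23$. The random linear flow is controlled by local smoothing and Hardy's inequality. The nonlinear problem is reduced to one a priori estimate for finite energy solutions, so that no local theory for a forced equation and no regularisation of the nonlinearity are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d>6$. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
(i\partial_t+\Delta)u=|u|^{\frac4{d-2}}u\\
u(0)=u_0
\end{cases}
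\end{equation}
on $\R\times\R^d$. Its conserved energy
\[
E(u)=\frac12\int_{\R^d}|\na u|^2\,dx+\frac{d-2}{2d}\int_{\R^d}|u|^{\frac{2d}{d-2}}\,dx
\]
is unchanged by the scaling of the equation, so the critical space is $\dot H^1$. Visan \cite{Visan} proved that all data in this space give global solutions which scatter. In $H^s$ with $s<1$ the problem is ill-posed \cite{CCT}, and one asks instead what happens for random data.

Almost sure scattering below the energy space was first obtained for randomised radial data in four dimensions, by Dodson--L\"uhrmann--Mendelson \cite{DLMwave} for the wave equation and by Killip--Murphy--Visan \cite{KMV} for the NLS; see also \cite{DLM}. Spitz \cite{Spitz} removed the radial assumption by combining the Wiener randomisation \cite{BOP,LM} with randomisations in the angular variable \cite{BK} and in physical space \cite{Murphy}. For other randomisations there are almost sure scattering results in $d=3,4$ \cite{SSW} and almost sure global existence results in $d=5,6$ \cite{OOP}. Marsden \cite{Marsden} treated $d>6$, where the nonlinearity is not twice differentiable. She proved almost sure scattering for Spitz's randomisation when
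\[
s_d:=\max\Big\{\frac{4d-1}{3(2d-1)},\frac{d^2+6d-4}{(2d-1)(d+2)}\Big\}<s<1.
\]
We know of no other proof in these dimensions. Our purpose is to give a simpler one, which also lowers the threshold from $s_d>\frac23$ to $\frac12$.

\subsection{Main Result}
The randomisation $\fo$ below is that of \cite{Spitz,Marsden}. It is recalled in Section \ref{s:rand}. Solutions are understood in the sense of Duhamel's formula.

\begin{theorem}\label{main}
Let $d>6$, $\frac12\leq s<1$ and $f\in H^s(\R^d)$. For almost every $\omega$, problem \eqref{NLS} with $u_0=\fo$ has a unique global solution
\[
u\in\Ut\fo+C(\R;H^1(\R^d)),
\]
and there exist $u_\pm\in H^s(\R^d)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-\Ut u_\pm\|_{H^1(\R^d)}=0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{Marsden}. There, uniqueness is asserted among solutions for which $v=u-\Ut\fo$ and $\na v$ also lie in the Strichartz space $L^{2(d+2)/(d-2)}_tL^{2d(d+2)/(d^2+4)}_x$. Our solution has this property on all of $\R$ (see Theorem \ref{det}), but we do not need it for uniqueness.
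\end{remark}

We now describe the proof and its relation to earlier work. Write $F=\Ut u_0$ and $v=u-F$. We keep the established strategy of bounding the energy of $v$ and then comparing $v$ with finite energy solutions \cite{Pocovnicu,BOP,KMV}. We also keep Spitz's idea of obtaining the energy bound from an $L^1_t$ estimate on $\na F$. The simplification has three parts.

First, in Section \ref{s:wp} we construct $u$ directly on $\R$ as a limit of the solutions provided by Visan's theorem. All estimates are thus made on genuine $H^1$ solutions of \eqref{NLS}. This dispenses with the local theory, the blow-up criterion and the regularised $H^2$ equation of \cite{Marsden}. The energy identity in Section \ref{s:energy} becomes a consequence of energy conservation and Duhamel's formula.

Second, in Section \ref{s:cond} the short-time and long-time perturbation theories are replaced by one bootstrap argument and a linear Gronwall inequality. The low smoothness of the nonlinearity is handled by the idea of Tao--Visan \cite{TV} of measuring differences in a critical space with few derivatives. We prove the estimate that we need in Lemma \ref{product}, and quote no stability result.

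Third, in Section \ref{s:prob} we show at fixed time that the $L^r_x$ norm of a randomised function is controlled by \emph{weighted $L^2$ norms} of its pieces. The required bounds on $F$ then follow from local smoothing and Hardy's inequality. This replaces Guo's spherically averaged Strichartz estimates \cite{Guo}, the probabilistic estimates of \cite{Spitz} and the interpolation between them, and it is the source of the exponent $\frac12$. For radial data, local smoothing was combined with weighted radial estimates in \cite{Vilela} and, in the random setting, in \cite{KMV,DLM}. Our fixed-time bound is a non-radial relative of the radial Sobolev inequality for square functions used in \cite{DLM}.

Apart from classical linear estimates, the only result about the equation that we quote is Visan's theorem, in the form also used in \cite{Marsden}.

\subsection{Randomisation Procedure}\label{s:rand}
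Fix a smooth radial $\vp:\R^d\to[0,1]$ which equals $1$ for $|x|\leq\sqrt d$ and vanishes for $|x|\geq2\sqrt d$. For $n\in\Z^d$ put
\[
\vp_n(x)=\frac{\vp(x-n)}{\sum_{n'\in\Z^d}\vp(x-n')}=\vp_0(x-n).
\]
For $j\in\Z^d$ let $Q_j$ be the Fourier multiplier with symbol $\vp_j$. Fix also a smooth $\phi:\R^d\to[0,1]$ which equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. For $M\in2^\Z$ let $P_M$ be the multiplier with symbol $\phi_M(\xi)=\phi(\xi/M)-\phi(2\xi/M)$.

Let $(b_{k,l})$ be an orthonormal basis of $L^2(S^{d-1})$, where $b_{k,l}$ is a spherical harmonic of degree $k$, such that
\begin{equation}\label{good}
\sup_{k,l}\|b_{k,l}\|_{L^r(S^{d-1})}<\infty\qquad\text{for every }2\leq r<\infty.
\end{equation}
Such bases exist by \cite[Th\'eor\`eme 6]{BL}. Let $\Pi_{k,l}$ be the orthogonal projection of $L^2(\R^d)$ onto the functions of the form $c(|x|)b_{k,l}(x/|x|)$. These subspaces form an orthogonal decomposition of $L^2$, and each is invariant under the Fourier transform \cite[Chapter IV, Theorem 3.10]{SW}. Hence $\Pi_{k,l}$ commutes with radial weights and with radial Fourier multipliers.

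Write $\nu=(M,n,j,k,l)$. Let $(X_\nu)$ be independent, real, mean-zero random variables such that $\E e^{\lambda X_\nu}\leq e^{c\lambda^2}$ for a fixed $c$, all $\lambda\in\R$ and all $\nu$. The randomisation of $f$ is
\begin{equation}\label{rand}
\fo=\sum_\nu X_\nu(\omega)\,Q_j\Pi_{k,l}P_M(\vp_nf).
\end{equation}
In \cite{Spitz,Marsden} the same terms $\Pi_{k,l}P_M(\vp_nf)$ are written out using Bessel functions.

For $\chi\in C_c^\infty(\R^d)$ and $0\leq s\leq1$ we have
\begin{equation}\label{loc}
\sum_{n\in\Z^d}\|\chi(\cdot-n)f\|_{H^s}^2\lesssim_\chi\|f\|_{H^s}^2.
\end{equation}
This is clear for $s=0,1$ and follows in general by interpolation. Summing in $j$, then in $(k,l)$, then in $M$ and finally in $n$, we get $\sum_\nu\|Q_j\Pi_{k,l}P_M(\vp_nf)\|_{H^s}^2\lesssim\|f\|_{H^s}^2$. As the $X_\nu$ are orthogonal with bounded variances, \eqref{rand} converges in $L^2(\Omega;H^s)$. In particular $\fo\in H^s$ almost surely.

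\section{Notation and Preliminaries}

\subsection{Notation}
Implicit constants may depend on $d$ and on the choices made in Section \ref{s:rand}. We write $\jx=(1+|x|^2)^{1/2}$ and
\[
a=\frac4{d-2}\in(0,1),\qquad g(z)=|z|^az.
\]
It is convenient to label Lebesgue spaces by their scaling. For $-1\leq\theta\leq2$ let
\[
L^{(\theta)}=L^{\frac{2d}{d-2\theta}}(\R^d),\qquad\|h\|_{(\theta)}=\|h\|_{L^{(\theta)}}.
\]
Thus $L^{(0)}=L^2$, and $L^{(-\theta)}$ is dual to $L^{(\theta)}$. For $0\leq\theta\leq1$ the Sobolev and H\"older inequalities take the form
\begin{equation}\label{SH}
\|h\|_{(1+\theta)}\lesssim\|\na h\|_{(\theta)},\qquad
\||u|^ah\|_{(\lambda-2+a\theta)}\leq\|u\|_{(1+\theta)}^a\|h\|_{(\lambda)}.
\end{equation}
The Duhamel operator is
\[
\D_{t_0}G(t)=-i\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau.
\]

\subsection{Properties of the Nonlinearity}
We regard $g$ as a $C^1$ map of $\R^2$ and denote its Jacobian matrix by $g'$. Then $\na g(u)=g'(u)\na u$, and since $a<1$,
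\begin{equation}\label{g}
|g'(z)|\lesssim|z|^a,\qquad|g'(z_1)-g'(z_2)|\lesssim|z_1-z_2|^a.
\end{equation}

\subsection{Deterministic Estimates}
We use the dispersive estimate
\begin{equation}\label{disp}
\|\Ut h\|_{(\theta)}\lesssim|t|^{-\theta}\|h\|_{(-\theta)},\qquad0\leq\theta\leq1,
\end{equation}
and the local smoothing estimate \cite{CS,Sjolin,Vega}, stated in this form in \cite[Section 2]{KMV}:
\begin{equation}\label{kato}
\|\jx^{-\gamma}\Ut h\|_{L^2_{t,x}(\R\times\R^d)}\lesssim_\gamma\|h\|_{\dot H^{-1/2}},\qquad\gamma>\tfrac12.
\end{equation}
The following variant of Gronwall's inequality is well known; compare \cite{FXC}.

\begin{lemma}\label{gronwall}
Let $q<\infty$ and $\frac1p=\frac1q+\frac a2\leq1$. Let $I=[t_0,t_1]$, $y\in L^q(I)$ and $\|\alpha\|_{L^{2/a}(I)}\leq\mu$. If
\[
\|y\|_{L^q(t_0,t)}\leq\beta+\|\alpha y\|_{L^p(t_0,t)}\qquad\text{for all }t\in I,
\]
then $\|y\|_{L^q(I)}\leq\Gamma(\mu)\beta$, where $\Gamma(\mu)\geq1$ depends only on $\mu$ and $d$.
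\end{lemma}

\begin{proof}
Divide $I$ into at most $1+(2\mu)^{2/a}$ consecutive intervals on each of which $\|\alpha\|_{L^{2/a}}\leq\frac12$. Let $y_j$ be the $L^q$ norm of $y$ on the union of the first $j$ of them, with $y_0=0$. By H\"older's inequality $y_j\leq\beta+\mu y_{j-1}+\frac12y_j$. Hence $y_j\leq2\beta+2\mu y_{j-1}$, and we iterate.
\end{proof}

\section{Function Spaces}

On a time interval $I$, and for $0\leq\theta\leq1$, we set
\[
Y=L^2_tL^{(1)}_x,\qquad S=L^\infty_tL^2_x\cap Y,\qquad\cN_\theta=L^{\frac2{1+a\theta}}_tL^{(a\theta-1)}_x.
\]
The admissible Strichartz spaces are $L^{2/\theta}_tL^{(\theta)}_x$ with $0\leq\theta\leq1$. Their norms are controlled by that of $S$, and $\cN_\theta$ is in duality with the admissible space of index $1-a\theta$. The Strichartz estimates \cite{KT} therefore give
\begin{equation}\label{str}
\|\Ut h\|_{S(\R)}\lesssim\|h\|_{L^2},\qquad\|\D_{t_0}G\|_{S(I)}\lesssim\|G\|_{\cN_\theta(I)}\quad(t_0\in I).
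\end{equation}
Moreover $\D_{t_0}G\in C(I;L^2)$, and if $I=\R$ then $e^{-it\Delta}\D_{t_0}G(t)$ converges in $L^2$ as $t\to\pm\infty$. From \eqref{SH} we obtain
\begin{gather}
\||u|^ah\|_{\cN_\theta}\leq\|u\|_{L^{2/\theta}_tL^{(1+\theta)}_x}^a\|h\|_Y,\label{nl0}\\
\||u|^ah\|_{\cN_1}\lesssim\Big\|\|\na u\|_{(1)}^a\|h\|_{(1)}\Big\|_{L^{2/(1+a)}_t}\leq\|\na u\|_Y^a\|h\|_Y.\label{nl1}
\end{gather}

We can now state Visan's theorem \cite[Theorem 1.1 and Section 3]{Visan}.

\begin{theorem}[Visan]\label{visan}
There is a non-decreasing function $K:[0,\infty)\to[0,\infty)$ such that for every $u_0\in\dot H^1(\R^d)$, problem \eqref{NLS} has a global solution $u\in C(\R;\dot H^1)$ which conserves the energy and satisfies $\|\na u\|_{S(\R)}\leq K(\|\na u_0\|_{L^2})$.
\end{theorem}

Here $g(u)\in L^\infty_tL^{(-1)}_x$ belongs to $\cN_0$ on bounded intervals. So if $u_0\in H^1$, then \eqref{str} shows that $u\in C(\R;H^1)$. We call such a $u$ an \emph{$H^1$ solution}.

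Everything that we need to know about the data is contained in the norm
\[
\|u_0\|_Z=\|u_0\|_{(1)}+\|\na\Ut u_0\|_{Y(\R)}+\|\na\Ut u_0\|_{L^1_tL^{(2)}_x(\R)}.
\]

\section{Global Well-Posedness and Scattering}\label{s:wp}

The deterministic part of Theorem \ref{main} is the following.

\begin{theorem}\label{det}
Let $u_0\in L^2(\R^d)$ with $\|u_0\|_Z<\infty$. Then \eqref{NLS} has a unique solution $u=\Ut u_0+v$ with $v\in C(\R;H^1)$. Moreover $v,\na v\in S(\R)$, and $e^{-it\Delta}v(t)$ has limits $v_\pm$ in $H^1$ as $t\to\pm\infty$.
\end{theorem}

It rests on a bound for $H^1$ solutions which does not involve their energy.

\begin{proposition}\label{apriori}
Every $H^1$ solution with $\|u_0\|_Z\leq R$ satisfies $\|\na u\|_{Y(\R)}\leq C(R,d)$.
\end{proposition}

We prove Proposition \ref{apriori} in Sections \ref{s:cond} and \ref{s:energy}. First we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{det} given Proposition \ref{apriori}]
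\emph{Existence.} Let $u_{0,\ep}\in H^1$ be the convolution of $u_0$ with a standard non-negative mollifier. Then $u_{0,\ep}\to u_0$ in $L^2$ as $\ep\to0$, and $\|u_{0,\ep}\|_Z\leq R:=\|u_0\|_Z$. The corresponding $H^1$ solutions satisfy $\|\na u_\ep\|_{Y(\R)}\leq C(R,d)$.

We have $|g(u_\ep)-g(u_{\ep'})|\lesssim(|u_\ep|^a+|u_{\ep'}|^a)|u_\ep-u_{\ep'}|$. By \eqref{str} and \eqref{nl1}, the function $y=\|u_\ep-u_{\ep'}\|_{(1)}$ therefore obeys
\[
\|y\|_{L^2(0,t)}\lesssim\|u_{0,\ep}-u_{0,\ep'}\|_{L^2}+\Big\|\big(\|\na u_\ep\|_{(1)}^a+\|\na u_{\ep'}\|_{(1)}^a\big)y\Big\|_{L^{2/(1+a)}(0,t)}
\]
for all $t>0$. Lemma \ref{gronwall} and the same argument for negative times give
\[
\|u_\ep-u_{\ep'}\|_{Y(\R)}\lesssim_R\|u_{0,\ep}-u_{0,\ep'}\|_{L^2}.
\]
Comparing with the zero solution in the same way shows that $u_\ep\in Y(\R)$. Hence $u_\ep$ converges in $Y(\R)$ to some $u$, and $\na u\in Y(\R)$ by weak compactness. By \eqref{nl1}, $g(u_\ep)\to g(u)$ in $\cN_1(\R)$. Thus $u=\Ut u_0+v$ with $v=\D_0g(u)$.

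\emph{Regularity and scattering.} By \eqref{nl1} again,
\[
\|g(u)\|_{\cN_1(\R)}+\|\na g(u)\|_{\cN_1(\R)}\lesssim\|\na u\|_{Y(\R)}^a\big(\|u\|_{Y(\R)}+\|\na u\|_{Y(\R)}\big)<\infty.
\]
All the stated properties of $v$ follow from \eqref{str} and the sentence after it.

\emph{Uniqueness.} Let $u+w$ be a second solution, with $w\in C(\R;H^1)$ and $w(0)=0$. On bounded intervals $w\in Y$, by Sobolev's inequality. By \eqref{g},
\[
g(u+w)-g(u)=g'(u)w+O(|w|^{1+a}).
\]
Suppose that $w(t_0)=0$ and let $I$ be a short interval centred at $t_0$. We estimate the first term in $\cN_1$ by \eqref{nl1} and the second in $\cN_0$ by \eqref{nl0}, and find
\[
\|w\|_{Y(I)}\lesssim\big(\|\na u\|_{Y(I)}^a+\|\na w\|_{L^\infty_tL^2_x(I)}^a\big)\|w\|_{Y(I)}.
\]
The bracket tends to zero as $I$ shrinks, so $w=0$ near $t_0$. The set of times at which $w$ vanishes is thus open as well as closed, and $w\equiv0$.
\end{proof}

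\section{Conditional Spacetime Bound}\label{s:cond}

In this section and the next, $u$ is an $H^1$ solution, $F=\Ut u_0$ and $v=u-F$. In particular we know in advance that $\na u,\na F,\na v\in S(\R)$.

\begin{proposition}\label{cond}
For every $E_0>0$ there exist $L\geq1$ and $0<\eta<1$, depending only on $E_0$ and $d$, such that on any interval $I=[t_0,t_1]$,
\[
\|\na v(t_0)\|_{L^2}\leq E_0\ \text{ and }\ \|\na F\|_{Y(I)}\leq\eta\quad\Longrightarrow\quad\|\na v\|_{Y(I)}\leq L.
\]
\end{proposition}

Since $g'$ is only H\"older continuous of order $a$, we follow \cite{TV} in measuring differences with fewer than $a$ derivatives. Put
\[
\sigma=\frac{3a}4,\qquad\delta=1-\frac a2,\qquad r=\frac{2d}{d-2\delta},
\]
and define two Besov norms by
\[
\|h\|_{B_\pm}=\Big(\sum_{N\in2^\Z}\big(N^\sigma\|P_Nh\|_{(\pm\delta)}\big)^r\Big)^{1/r}.
\]
Thus $B_+=\dot B^\sigma_{r,r}$. As $\sigma+\delta=1+\frac a4$ and $\delta>\frac a4$, the Sobolev embeddings $\dot W^{1,\frac{2d}{d-a/2}}\subset\dot B^\sigma_{r,r}\subset L^{(1+a/4)}$ hold (see for instance \cite{Jawerth}). With $X=L^{8/a}_tB_+$ we obtain
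\begin{equation}\label{emb}
\|h\|_{L^{8/a}_tL^{(1+a/4)}_x}\lesssim\|h\|_X\lesssim\|\na h\|_{L^{8/a}_tL^{(a/4)}_x}\lesssim\|\na h\|_S.
\end{equation}
Next, \eqref{disp} gives $\|\Ut h\|_{B_+}\lesssim|t|^{-\delta}\|h\|_{B_-}$. Since $\frac a8+(1-\delta)=\frac{5a}8<1$, the Hardy--Littlewood--Sobolev inequality in time yields
\begin{equation}\label{exotic}
\|\D_{t_0}G\|_{X([t_0,t])}\lesssim\big\|\|G\|_{B_-}\big\|_{L^{8/(5a)}(t_0,t)}.
\end{equation}
In these norms the nonlinearity is locally Lipschitz. The next lemma is a fixed-time counterpart of \cite[Lemma 3.3]{TV}.

\begin{lemma}\label{product}
Let $h_1,h_2\in H^1$ and $\alpha=\big(\|\na h_1\|_{(1)}+\|\na h_2\|_{(1)}\big)^a<\infty$. Then
\[
\|g(h_1)-g(h_2)\|_{B_-}\lesssim\alpha\|h_1-h_2\|_{B_+}.
\]
\end{lemma}

\begin{proof}
Let $w=h_1-h_2$ and $A=\int_0^1g'(h_2+\lambda w)\,d\lambda$, so that $g(h_1)-g(h_2)=Aw$. Write $D_yh=h(\cdot+y)-h$. By \eqref{g},
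\[
|A|\lesssim(|h_1|+|h_2|)^a,\qquad|D_yA|\lesssim(|D_yh_1|+|D_yh_2|)^a.
\]
Note that $\delta-2+a=-\delta$ and $\|D_yh\|_{(1)}\leq|y|\|\na h\|_{(1)}$. Hence \eqref{SH}, with $\theta=1$ and $\theta=0$ respectively, gives
\begin{equation}\label{A}
\|Ah\|_{(-\delta)}\lesssim\alpha\|h\|_{(\delta)},\qquad\|(D_yA)h\|_{(-\delta)}\lesssim\alpha|y|^a\|h\|_{(\delta+a)}.
\end{equation}
For $w_M=P_Mw$, Bernstein's inequalities give
\[
\|w_M\|_{(\delta+a)}\lesssim M^a\|w_M\|_{(\delta)},\qquad\|D_yw_M\|_{(\delta)}\lesssim(M|y|)^a\|w_M\|_{(\delta)}.
\]
Since $D_y(Aw_M)=A(\cdot+y)D_yw_M+(D_yA)w_M$, it follows that
\[
\|D_y(Aw_M)\|_{(-\delta)}\lesssim\alpha(M|y|)^a\|w_M\|_{(\delta)}.
\]
The kernel of $P_N$ has the form $N^d\psi(Ny)$, with $\psi$ a Schwartz function of mean zero. So $P_Nh=\int N^d\psi(Ny)D_{-y}h\,dy$. The last estimate and the first estimate in \eqref{A} now show that
\[
\|P_N(Aw_M)\|_{(-\delta)}\lesssim\alpha\min\{(M/N)^a,1\}\|w_M\|_{(\delta)}.
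\]
As $w=\sum_Mw_M$ in $L^{(\delta)}$, we conclude that
\[
N^\sigma\|P_N(Aw)\|_{(-\delta)}\lesssim\alpha\sum_M\min\{(M/N)^{a-\sigma},(N/M)^\sigma\}\,M^\sigma\|w_M\|_{(\delta)}.
\]
Because $0<\sigma<a$, Young's inequality on $\ell^r(2^\Z)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cond}]
We choose $L$ and then $\eta$ at the end. The norm $\|\na v\|_{Y([t_0,t])}$ is continuous in $t$ and vanishes at $t_0$. It therefore suffices to prove the conclusion under the additional assumption $\|\na v\|_{Y(I)}\leq2L$.

Let $\tv$ be the $H^1$ solution with $\tv(t_0)=v(t_0)$. Then $\|\na\tv\|_{S(\R)}\leq K:=K(E_0)$. Put $w=v-\tv$ and $z=\D_{t_0}\big(g(F+v)-g(v)\big)$, so that
\begin{align}
v&=e^{i(t-t_0)\Delta}v(t_0)+z+\D_{t_0}g(v),\label{veq}\\
w&=z+\D_{t_0}\big(g(v)-g(\tv)\big).\label{weq}
\end{align}
Below, $C_{K,L}$ denotes various constants depending only on $K$, $L$ and $d$.

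By \eqref{g} we have $|\na(g(F+v)-g(v))|\lesssim|F|^a|\na v|+|F+v|^a|\na F|$. Hence \eqref{str} and \eqref{nl1} give
\begin{equation}\label{z}
\|\na z\|_{S(I)}\lesssim\eta^aL+L^a\eta\lesssim L\eta^a.
\end{equation}

Next we show that $w$ is small in $X(I)$. It belongs to this space by \eqref{emb}. Let $\alpha=(\|\na v\|_{(1)}+\|\na\tv\|_{(1)})^a$, so that $\|\alpha\|_{L^{2/a}(I)}\leq(2L+K)^a$. Applying \eqref{emb}, \eqref{z}, \eqref{exotic} and Lemma \ref{product} to \eqref{weq}, we get
\[
\|w\|_{X([t_0,t])}\lesssim L\eta^a+\big\|\alpha\|w\|_{B_+}\big\|_{L^{8/(5a)}(t_0,t)}\qquad(t\in I).
\]
Lemma \ref{gronwall} with $q=8/a$ yields $\|w\|_{X(I)}\leq C_{K,L}\eta^a$.

Finally we return to \eqref{veq} and write
\[
\na g(v)=\big(g'(v)-g'(\tv)\big)\na v+g'(\tv)\na v.
\]
The first term is $O(|w|^a|\na v|)$. By \eqref{nl0} and \eqref{emb}, its $\cN_{a/4}(I)$ norm is at most $C\|w\|_{X(I)}^aL\leq C_{K,L}\eta^{a^2}$. We estimate the second term by \eqref{nl1}. Together with \eqref{str} and \eqref{z} this gives, for $t\in I$,
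\[
\|\na v\|_{Y([t_0,t])}\leq C_0E_0+C_{K,L}\eta^{a^2}+C_0\Big\|\|\na\tv\|_{(1)}^a\|\na v\|_{(1)}\Big\|_{L^{2/(1+a)}(t_0,t)},
\]
where $C_0$ depends only on $d$. Now set $L=\Gamma(C_0K^a)(C_0E_0+1)$, and take $\eta$ so small that $C_{K,L}\eta^{a^2}\leq1$. Lemma \ref{gronwall} with $q=2$ gives $\|\na v\|_{Y(I)}\leq L$.
\end{proof}

\section{Energy Bound}\label{s:energy}

\begin{proposition}\label{energy}
If $\|u_0\|_Z\leq R$, then $\sup_{t\in\R}\|\na v(t)\|_{L^2}\leq E_0$ for some $E_0$ depending only on $R$ and $d$.
\end{proposition}

\begin{proof}
We use the kinetic energy of $v$ together with the potential energy of $u$:
\[
\cE(t)=\frac12\|\na v(t)\|_{L^2}^2+\frac{d-2}{2d}\|u(t)\|_{(1)}^{\frac{2d}{d-2}}.
\]
This amounts to absorbing the boundary terms in the increment formulas of \cite{KMV,DLM,Marsden}. Expanding $\|\na u\|_{L^2}^2$, we have
\[
E(u(t))=\cE(t)+\operatorname{Re}\langle\na v(t),\na F(t)\rangle+\tfrac12\|\na F(t)\|_{L^2}^2.
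\]
The left side and the last term are constant in time, and $v(0)=0$. Moreover $\na v=\D_0\na g(u)$ and $F$ is a free solution. Therefore
\[
|\cE(t)-\cE(0)|\leq|\langle\na v(t),\na F(t)\rangle|=\Big|\int_0^t\langle\na g(u(\tau)),\na F(\tau)\rangle\,d\tau\Big|.
\]
The last identity is the usual Strichartz duality, valid because $\na g(u)\in\cN_1(\R)$ and $\na u_0\in L^2$.

We have $|\na g(u)|\lesssim|u|^a(|\na v|+|\na F|)$ and $\||u|^a\|_{L^{d/2}}=\|u\|_{(1)}^a\lesssim\cE^{2/d}$. By H\"older's inequality,
\begin{align*}
|\langle\na g(u),\na F\rangle|&\lesssim\cE^{2/d}\big(\|\na v\|_{L^2}\|\na F\|_{(2)}+\|\na F\|_{(1)}^2\big)\\
&\lesssim(1+\cE)\big(\|\na F\|_{(2)}+\|\na F\|_{(1)}^2\big).
\end{align*}
The last bracket has integral at most $R+R^2$ over $\R$, and $\cE(0)\leq R^{\frac{2d}{d-2}}$. Gronwall's inequality gives $1+\cE(t)\leq(1+R^{\frac{2d}{d-2}})e^{C(R+R^2)}$ for all $t\in\R$.
\end{proof}

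\begin{proof}[Proof of Proposition \ref{apriori}]
Take $E_0$ from Proposition \ref{energy}, and then $L$ and $\eta$ from Proposition \ref{cond}. Any interval $[-T,T]$ can be divided into at most $1+R^2/\eta^2$ intervals on each of which $\|\na F\|_Y\leq\eta$. On each of them $\|\na v\|_Y\leq L$. Letting $T\to\infty$, we obtain
\[
\|\na u\|_{Y(\R)}\leq R+L(1+R^2/\eta^2)^{1/2}.\qedhere
\]
\end{proof}

\section{Almost Sure Bounds for the Free Evolution}\label{s:prob}

It remains to verify the hypothesis of Theorem \ref{det}.

\begin{theorem}\label{prob}
For $f\in H^{1/2}(\R^d)$ we have $\E\|\fo\|_Z^2\lesssim\|f\|_{H^{1/2}}^2$.
\end{theorem}

The only probabilistic input is Khintchine's inequality in the form given by Burq--Tzvetkov \cite[Lemma 3.1]{BT}: for $2\leq r<\infty$ and complex numbers $c_\nu$,
\begin{equation}\label{khin}
\Big(\E\Big|\sum_\nu c_\nu X_\nu\Big|^r\Big)^{2/r}\lesssim_r\sum_\nu|c_\nu|^2.
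\end{equation}

\subsection{A Fixed-Time Estimate}
The decompositions in frequency and angle enter through the following lemma. The angular decomposition spreads a function over spheres, and the unit-scale frequency decomposition prevents it from concentrating below unit scale. Together they produce the weight of the radial Sobolev inequality.

\begin{lemma}\label{fixed}
Let $\theta\in\{1,2\}$ and $h_{M,n}\in L^2(\R^d)$. For every finite set $\Lambda$ of indices $\nu=(M,n,j,k,l)$,
\[
\E\Big\|\sum_{\nu\in\Lambda}X_\nu Q_j\Pi_{k,l}h_{M,n}\Big\|_{(\theta)}^2\lesssim\sum_{M,n}\big\|\jx^{-\theta\frac{d-1}d}h_{M,n}\big\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
In this proof $r=\frac{2d}{d-2\theta}$ and $\kappa=|\check\vp_0|$. We begin with the pointwise bound
\begin{equation}\label{square}
\sum_{j\in\Z^d}|Q_jh|^2\lesssim\kappa*|h|^2,
\end{equation}
which is taken from \cite[Lemma 2.8]{KMV}. To see it, note that the numbers $Q_jh(x)=\int e^{ij\cdot y}\check\vp_0(y)h(x-y)\,dy$ are, up to a constant, the Fourier coefficients of the $2\pi\Z^d$-periodisation of $y\mapsto\check\vp_0(y)h(x-y)$. Parseval's identity and the Cauchy--Schwarz inequality give \eqref{square}, because the periodisation of $\kappa$ is bounded.

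By Jensen's inequality, \eqref{khin}, \eqref{square} and the triangle inequality in $L^{r/2}$, the left side in the lemma is bounded by a constant times
\begin{equation}\label{sum}
\Big\|\sum_{\nu\in\Lambda}|Q_j\Pi_{k,l}h_{M,n}|^2\Big\|_{L^{r/2}}\lesssim\sum_{M,n,k,l}\big\|\kappa*|\Pi_{k,l}h_{M,n}|^2\big\|_{L^{r/2}}.
\end{equation}

For $\rho>0$ and a function $b$ on the sphere, let
\[
T_\rho b(x)=\int_{S^{d-1}}\kappa(x-\rho\zeta)b(\zeta)\,d\zeta.
\]
The norm of $T_\rho:L^1(S^{d-1})\to L^1(\R^d)$ is at most $\|\kappa\|_{L^1}$. The norm of $T_\rho:L^\infty(S^{d-1})\to L^\infty(\R^d)$ is $O(\langle\rho\rangle^{1-d})$. Indeed, $\kappa$ decays rapidly, and the set of $\zeta$ for which $\rho\zeta$ lies in a given unit cube has measure $O(\langle\rho\rangle^{1-d})$. Since $1-\frac2r=\frac{2\theta}d$, interpolation and \eqref{good} give
\[
\big\|T_\rho(|b_{k,l}|^2)\big\|_{L^{r/2}}\lesssim\langle\rho\rangle^{-2\theta\frac{d-1}d}\|b_{k,l}\|_{L^r(S^{d-1})}^2\lesssim\langle\rho\rangle^{-2\theta\frac{d-1}d}.
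\]
If $h(\rho\zeta)=c(\rho)b_{k,l}(\zeta)$, then polar coordinates and Minkowski's inequality yield
\[
\big\|\kappa*|h|^2\big\|_{L^{r/2}}\leq\int_0^\infty|c(\rho)|^2\big\|T_\rho(|b_{k,l}|^2)\big\|_{L^{r/2}}\,\rho^{d-1}d\rho\lesssim\big\|\jx^{-\theta\frac{d-1}d}h\big\|_{L^2}^2.
\]
We insert this in \eqref{sum} and sum in $(k,l)$ by orthogonality, the weight being radial.
\end{proof}

\subsection{Local Smoothing with Time Decay}
The decomposition in physical space enters through the next lemma, which uses the classical Galilean vector field. It is important that the weight is centred at the origin while the centre $n$ of the data is arbitrary. We fix
\[
\gamma=\frac{d-2}d\in\Big(\frac12,1\Big).
\]

\begin{lemma}\label{decay}
If $\jx h\in L^2(\R^d)$, then uniformly in $n\in\Z^d$,
\[
\|\jx^{-\gamma}\Ut h\|_{L^2_{t,x}}+\|\jt\jx^{-1-\gamma}\Ut h\|_{L^2_{t,x}}\lesssim\|h\|_{\dot H^{-1/2}}+\|(x-n)h\|_{\dot H^{-1/2}}.
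\]
\end{lemma}

\begin{proof}
We have $\operatorname{div}(x\jx^{-2-2\gamma})\geq(d-2-2\gamma)\jx^{-2-2\gamma}$ and $d>2+2\gamma$. Multiplying by $|U|^2$, integrating by parts and using the Cauchy--Schwarz inequality, we obtain Hardy's inequality
\[
\|\jx^{-1-\gamma}U\|_{L^2}\lesssim\|\jx^{-\gamma}\na U\|_{L^2}\qquad(U\in H^1).
\]
For $t\neq0$ take $U=e^{-i|x-n|^2/4t}\Ut h$. Then $|U|=|\Ut h|$ and
\[
2it\,e^{i|x-n|^2/4t}\na U=(x-n+2it\na)\Ut h=\Ut\big((x-n)h\big).
\]
Hence $U\in H^1$ and
\[
|t|\,\|\jx^{-1-\gamma}\Ut h\|_{L^2_x}\lesssim\big\|\jx^{-\gamma}\Ut\big((x-n)h\big)\big\|_{L^2_x}.
\]
The lemma follows on applying \eqref{kato} to $h$ and to $(x-n)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
A sequence of finite partial sums of \eqref{rand} converges to $\fo$ in $L^2$ almost surely. By lower semicontinuity of the norms and Fatou's lemma, it suffices to prove the bound uniformly for finite partial sums. We denote such a sum again by $\fo$, and we put $F=\Ut\fo$ and $f_n=\vp_nf$.

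Lemma \ref{fixed} with $h_{M,n}=P_Mf_n$, together with \eqref{loc}, gives $\E\|\fo\|_{(1)}^2\lesssim\|f\|_{L^2}^2$.

For the other two terms of the $Z$ norm, let $h_{M,n}=|\na|P_Mf_n$. The multiplier $|\na|\Ut$ commutes with $Q_j$ and $\Pi_{k,l}$, and the Riesz transforms are bounded on $L^{(1)}$ and $L^{(2)}$. Since $\frac{d-1}d\geq\gamma$ and $2\frac{d-1}d=1+\gamma$, Lemma \ref{fixed} gives, for every $t$,
\begin{align*}
\E\|\na F(t)\|_{(1)}^2&\lesssim\sum_{M,n}\|\jx^{-\gamma}\Ut h_{M,n}\|_{L^2_x}^2,\\
\E\|\na F(t)\|_{(2)}^2&\lesssim\sum_{M,n}\|\jx^{-1-\gamma}\Ut h_{M,n}\|_{L^2_x}^2.
\end{align*}
By the Cauchy--Schwarz inequality, $\|\na F\|_{L^1_tL^{(2)}_x}\lesssim\|\jt\na F\|_{L^2_tL^{(2)}_x}$. Integrating in time and using Lemma \ref{decay}, we find
\begin{equation}\label{last}
\E\Big(\|\na F\|_{Y}^2+\|\na F\|_{L^1_tL^{(2)}_x}^2\Big)\lesssim\sum_{M,n}\Big(\|h_{M,n}\|_{\dot H^{-1/2}}^2+\|(x-n)h_{M,n}\|_{\dot H^{-1/2}}^2\Big).
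\end{equation}

The symbols $m_M(\xi)=|\xi|\phi_M(\xi)$ are smooth and compactly supported, with $\sum_M|m_M|^2\lesssim|\xi|^2$ and $\sum_M|\na m_M|^2\lesssim1$. By the product rule in $\xi$,
\[
\big|\mathcal F[(x-n)h_{M,n}]\big|\leq|m_M|\,\big|\mathcal F[(x-n)f_n]\big|+|\na m_M|\,|\hat f_n|.
\]
The right side of \eqref{last} is therefore at most a constant times
\[
\sum_n\Big(\|f_n\|_{\dot H^{1/2}}^2+\|(x-n)f_n\|_{\dot H^{1/2}}^2+\|f_n\|_{\dot H^{-1/2}}^2\Big).
\]
As $f_n$ is supported in a ball of fixed radius, $\|f_n\|_{\dot H^{-1/2}}\lesssim\|f_n\|_{L^1}+\|f_n\|_{L^2}\lesssim\|f_n\|_{L^2}$. By \eqref{loc}, applied with $\chi=\vp_0$ and with the components of $x\vp_0$, the sum is $O(\|f\|_{H^{1/2}}^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely $\fo\in H^s$ by Section \ref{s:rand}, and $\|\fo\|_Z<\infty$ by Theorem \ref{prob}. For such $\omega$, Theorem \ref{det} provides the unique global solution $u=\Ut\fo+v$. With $u_\pm=\fo+v_\pm\in H^s$ we have
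\[
\|u(t)-\Ut u_\pm\|_{H^1}=\|e^{-it\Delta}v(t)-v_\pm\|_{H^1}\to0\qquad\text{as }t\to\pm\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOP} \'A. B\'enyi, T. Oh and O. Pocovnicu, \emph{On the probabilistic Cauchy theory of the cubic nonlinear Schr\"odinger equation on $\R^d$, $d\geq3$}, Trans. Amer. Math. Soc. Ser. B 2 (2015), 1--50.

\bibitem{BK} N. Burq and J. Krieger, \emph{Randomization improved Strichartz estimates and global well-posedness for supercritical data}, arXiv:1902.06987.

\bibitem{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 917--962.

\bibitem{BT} N. Burq and N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. 173 (2008), 449--475.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

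\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.

\bibitem{DLM} B. Dodson, J. L\"uhrmann and D. Mendelson, \emph{Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger equation}, Adv. Math. 347 (2019), 619--676.

\bibitem{DLMwave} B. Dodson, J. L\"uhrmann and D. Mendelson, \emph{Almost sure scattering for the 4D energy-critical defocusing nonlinear wave equation with radial data}, Amer. J. Math. 142 (2020), 475--504.

\bibitem{FXC} D. Fang, J. Xie and T. Cazenave, \emph{Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation}, Sci. China Math. 54 (2011), 2037--2062.

\bibitem{Guo} Z. Guo, \emph{Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation}, Nonlinearity 29 (2016), 1668--1686.

\bibitem{Jawerth} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. 40 (1977), 94--104.

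\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KMV} R. Killip, J. Murphy and M. Visan, \emph{Almost sure scattering for the energy-critical NLS with radial data below $H^1(\R^4)$}, Comm. Partial Differential Equations 44 (2019), 51--71.

\bibitem{LM} J. L\"uhrmann and D. Mendelson, \emph{Random data Cauchy theory for nonlinear wave equations of power-type on $\R^3$}, Comm. Partial Differential Equations 39 (2014), 2262--2283.

\bibitem{Marsden} K. Marsden, \emph{Almost sure scattering of the energy-critical NLS in $d>6$}, Commun. Pure Appl. Anal. (2023), doi:10.3934/cpaa.2023106; arXiv:2207.01399.

\bibitem{Murphy} J. Murphy, \emph{Random data final-state problem for the mass-subcritical NLS in $L^2$}, Proc. Amer. Math. Soc. 147 (2019), 339--350.

\bibitem{OOP} T. Oh, M. Okamoto and O. Pocovnicu, \emph{On the probabilistic well-posedness of the nonlinear Schr\"odinger equations with non-algebraic nonlinearities}, arXiv:1708.01568.

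\bibitem{Pocovnicu} O. Pocovnicu, \emph{Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\R^d$, $d=4$ and $5$}, J. Eur. Math. Soc. 19 (2017), 2521--2575.

\bibitem{SSW} J. Shen, A. Soffer and Y. Wu, \emph{Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases}, arXiv:2111.11935.

\bibitem{Sjolin} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. 55 (1987), 699--715.

\bibitem{Spitz} M. Spitz, \emph{Almost sure local wellposedness and scattering for the energy-critical cubic nonlinear Schr\"odinger equation with supercritical data}, arXiv:2110.11051.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{TV} T. Tao and M. Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations 2005, No. 118.

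\bibitem{Vega} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. 102 (1988), 874--878.

\bibitem{Vilela} M. C. Vilela, \emph{Regularity of solutions to the free Schr\"odinger equation with radial initial data}, Illinois J. Math. 45 (2001), 361--370.

\bibitem{Visan} M. Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. 138 (2007), 281--374.

\end{thebibliography}

\end{document}
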